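\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sA}{\mathscr A}\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sJ}{\mathscr J}\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}\newcommand{\hJ}{\widehat{\mathscr J}}
\newcommand{\EE}{\mathbb E}\newcommand{\LL}{\mathbb L}
\newcommand{\XX}{\mathbb X}\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}\newcommand{\OO}{\mathcal O}
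\newcommand{\fa}{\mathfrak a}\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{\mathsf{add}}\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\md}{\mathsf{mod}}\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\CM}{\mathsf{CM}}\DeclareMathOperator{\ACM}{\mathsf{ACM}}
\DeclareMathOperator{\proj}{\mathsf{proj}}

\begin{document}
\title{Removable ideals of $n$-exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient of an $n$-exact category by an arbitrary ideal
inherits the $n$-exact structure as soon as conflations remain $n$-exact, and
we compute its extension groups. Such ideals are called removable. A
Krull--Schmidt $n$-cluster tilting subcategory has the same removable ideals as
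its ambient exact category, and the Krull--Schmidt assumption cannot be
dropped. For a finite dimensional Gorenstein algebra over a perfect field, the
removable ideals preserving extension groups correspond to the ideals of finite
projective dimension as bimodules. Finally, on a Geigle--Lenzing projective
space of any dimension and weight type, we classify the removable families of
line bundles that are stable under the canonical element, in terms of
simplicial homology.
\end{abstract}
\maketitle

\section{Introduction}

Kussin--Lenzing--Meltzer \cite{KLM} found that the vector bundles on a weighted
projective line of type $(2,3,p)$ still form a Frobenius category after certain
line bundles are factored out. Chen \cite{C} gave a sufficient condition
explaining this. Demonet--Iyama \cite[Theorem~3.6]{DI} proved that an exact
structure descends modulo a subcategory of projective-injectives exactly when
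inflations stay monic and deflations stay epic. Chen--Dong--Ruan \cite{CDR}
named such subcategories of a Frobenius category removable, and extended
\cite{KLM} to all weight triples.

Weng \cite{W} recently carried this theory over to the $n$-exact categories of
Jasso \cite{Ja}; see also \cite{HZZ}. An additive subcategory $\sF$ of an
$n$-exact category $(\sC,\sX)$ is \emph{removable} if it consists of
projective-injectives and all conflations remain $n$-exact in $\sC/[\sF]$.
Weng shows that $\sC/[\sF]$ is then $n$-exact, that removability passes from an
exact category to its $n$-cluster tilting subcategories, and that the fading
line bundles on a Geigle--Lenzing projective plane with four weights are
removable \cite[Theorems~3.4, 3.10 and Corollary~4.8]{W}.

Our aim is to remove the restrictions on the ideal in Weng's quotient theorem,
and then to determine the ideals to which it applies. Let $\sJ$ be any ideal of
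$\sC$. We call $\sJ$ \emph{removable} if the image of every conflation in
$\sC/\sJ$ is $n$-exact. We call $\sJ$ \emph{biexact} if for every conflation
$X$ and every $Z\in\sC$ the complexes
\begin{gather*}
0\to\sJ(Z,X^0)\to\cdots\to\sJ(Z,X^{n+1})\to0,\\
0\to\sJ(X^{n+1},Z)\to\cdots\to\sJ(X^0,Z)\to0
\end{gather*}
are exact. Write $\sX_\sJ$ for the closure of the images of conflations under
homotopy equivalences that are identities on the end terms. The extension
groups of $\sX$ and $\sX_\sJ$ are denoted by $\EE$ and $\EE_\sJ$.

\begin{mainthm}[Theorem~\ref{quotient}, Propositions~\ref{biexact}
and~\ref{frobenius}]\label{A}
Let $\sJ$ be an ideal of an $n$-exact category $(\sC,\sX)$.
\begin{itemize}
\item[(a)] $(\sC/\sJ,\sX_\sJ)$ is $n$-exact if and only if $\sJ$ is removable.
Then $\EE_\sJ\simeq\EE/\sJ\EE$, where $\sJ\EE$ consists of the classes
$j_*\rho$ with $j\in\sJ$.
\item[(b)] $\sJ$ is biexact if and only if it is removable and $\sJ\EE=0$. An
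additive subcategory $\sF$ is removable if and only if $[\sF]$ is biexact.
\item[(c)] If $\sJ$ is removable and $\sC$ is Frobenius with projectives $\sP$,
then $\sC/\sJ$ is Frobenius with stable category $\sC/(\sJ+[\sP])$. The functor
between the stable categories is an equivalence exactly when $\sJ$ is biexact.
\end{itemize}
\end{mainthm}

Weng's main theorem is the case where $\sJ$ is generated by
projective-injective objects. A nonzero biexact ideal may kill no object at all
(Example~\ref{radical}). For $n=1$, ideals generated by morphisms from
injectives to projectives were shown to have extriangulated quotients by
Fang--Gorsky--Palu--Plamondon--Pressland \cite[Theorem~2.8]{FGPPP}; those
ideals annihilate $\EE$.

Our second result contains the converse of Weng's cluster tilting theorem.

\begin{mainthm}[Theorem~\ref{cluster}]\label{B}
Let $\sC$ be an $n$-cluster tilting subcategory of an exact category $\sA$.
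Restriction embeds the removable ideals of $\sA$ into those of $\sC$.
\begin{itemize}
\item[(a)] It is a bijection on biexact ideals. An additive subcategory of
$\sC$ is removable in $\sC$ if and only if it is removable in $\sA$.
\item[(b)] If $\sC$ is Krull--Schmidt, it is a bijection on all removable
ideals.
\end{itemize}
\end{mainthm}

Part (b) fails without its hypothesis (Example~\ref{large}). By Kvamme
\cite{Kv}, every weakly idempotent complete $n$-exact category is $n$-cluster
tilting in an exact category $\sA$. Its removable subcategories are therefore
detected by the test of Demonet--Iyama, carried out in $\sA$. The same test
carried out in $\sC$ is insufficient for every $n\ge2$ (Example~\ref{naive}).

Over Gorenstein rings these ideals admit a homological description.

\begin{mainthm}[Corollary~\ref{bimodule}]\label{C}
Let $\Lambda$ be a finite dimensional Iwanaga--Gorenstein algebra over a
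perfect field, and $\sC$ an $n$-cluster tilting subcategory of $\CM\Lambda$.
Then $\sJ\mapsto\sJ(\Lambda,\Lambda)$ is a bijection from the biexact ideals of
$\sC$ to the ideals $\fa$ of $\Lambda$ with $\pd_{\Lambda^e}\fa<\infty$. If the
triangulated category $\underline{\CM}\,\Lambda$ is nonzero and indecomposable,
the other removable ideals correspond to the ideals with
$\pd_{\Lambda^e}(\Lambda/\fa)<\infty$.
\end{mainthm}

The condition $\pd_{\Lambda^e}\fa<\infty$ occurs in Chen's construction of
singular equivalences from homological ideals \cite{C2}. Here it is also
necessary, and $\fa$ need not be assumed homological. Theorem~\ref{gorenstein}
is a version for all graded Iwanaga--Gorenstein rings.

We use it for a Geigle--Lenzing projective space $\XX$ of dimension $d\ge1$
with weights $p_1,\dots,p_m$ over a field $\kk$ \cite{HIMO}. Its line bundles
are the $\OO(\vec z)$, where $\vec z=\sum z_i\vec x_i$ for $z\in\Z^m$, and its
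canonical element is $\vec c=p_i\vec x_i$. Call $F\subset\Z^m$ \emph{periodic}
if it is invariant under translation by each $p_ie_i$. The categories
\[
\sF=\add\{\OO(-\vec z)\mid z\in F\}\qquad(F\text{ periodic})
\]
are exactly those generated by $\vec c$-stable families of line bundles. A
\emph{box} is an interval $B=[a,b]\subset\Z^m$ with $0\le b_i-a_i<p_i$ for all
$i$. Its \emph{dimension} is the number of $i$ with $a_i<b_i$. For
$\sigma\subset\{1,\dots,m\}$ put $e_\sigma=\sum_{i\in\sigma}e_i$. Then
\[
\Sigma_B=\{(\sigma,\tau)\mid[a+e_\sigma,b-e_\tau]\cap F\neq\emptyset\}
\]
is a simplicial complex on two copies of $\{1,\dots,m\}$. Let $\Sigma_B^+$ be
the subcomplex where $\sigma=\emptyset$. Homology is reduced and has
coefficients in $\kk$. The complex without faces is acyclic, and
$\widetilde H_{-1}(\{\emptyset\})=\kk$.

\begin{mainthm}[Theorem~\ref{GL}]\label{D}
Let $\sC$ be an $n$-cluster tilting subcategory of $\ACM\XX$, for instance
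$\ACM\XX$ itself, and let $F$ be periodic. Then $\sF$ is removable in $\sC$ if
and only if, for every box $B$ of dimension at least $d+2$, the complex
$\Sigma_B$ is acyclic and $\widetilde H_j(\Sigma_B^+)=0$ for all $j\ge d$.
\end{mainthm}

This is a finite test. It does not involve the position of the weighted
hyperplanes, but it can depend on the characteristic of $\kk$. The families of
\cite{KLM,CDR,W} are special cases (Example~\ref{families}). For families that
are not $\vec c$-stable we obtain only the homological criterion of
Theorem~\ref{gorenstein}.

Section~\ref{s2} collects the tools from higher homological algebra.
Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section~\ref{s3}.
Section~\ref{s4} contains the proof of Theorem~\ref{D} and ends with examples.

\section{Higher homological algebra}\label{s2}

Fix $n\ge1$. Subcategories are full, and extension classes with given end terms
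are assumed to form a set. Chain maps and homotopies between complexes
concentrated in degrees $0,\dots,n+1$ have their usual meaning.

\subsection{$n$-exact categories}
A complex $X=(X^0\to\cdots\to X^{n+1})$ in an additive category $\sC$ is
\emph{left $n$-exact} if every $\sC(Z,X)$ has cohomology only in degree $n+1$.
\emph{Right $n$-exact} is the dual notion, and \emph{$n$-exact} means both.
Descending induction along weak kernels gives the following standard facts;
compare \cite[Section~2]{Ja}.

\begin{lemma}\label{comparison}
Let $Y$ be left $n$-exact and $U$ a complex in degrees $0,\dots,n+1$.
\begin{itemize}
\item[(a)] A morphism $c\colon U^{n+1}\to Y^{n+1}$ extends to a chain map if
$cd_U^n$ factors through $d_Y^n$.
\item[(b)] A chain map $f\colon U\to Y$ is null-homotopic if and only if
$f^{n+1}$ factors through $d^n_Y$.
\end{itemize}
\end{lemma}

We use this lemma and its dual freely. For example, an $n$-exact sequence is
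contractible once its first or its last differential splits.

We work with the axioms of Herschend--Liu--Nakaoka
\cite[Definition~4.21 and Proposition~4.23]{HLN}, which are equivalent to
Jasso's. A class $\sX$ of $n$-exact sequences (the \emph{conflations}, whose
first and last differentials are the \emph{inflations} and \emph{deflations})
is an \emph{$n$-exact structure} if these conditions and their duals hold.
\begin{itemize}
\item[(EC$'$)] $\sX$ is closed under homotopy equivalences that are identities
on the end terms.
\item[(E0)] The zero complex lies in $\sX$.
\item[(E1)] Deflations are closed under composition.
\item[(E2$'$)] (i) For $Y\in\sX$ and $c\colon C\to Y^{n+1}$ there is
$f\colon X\to Y$ with $X\in\sX$, $f^0=1$ and $f^{n+1}=c$, called a
\emph{pullback} along $c$.

\noindent(ii) For any $f\colon X\to Y$ in $\sX$ with $f^0=1$, the cone
$X^1\to X^2\oplus Y^1\to\cdots\to X^{n+1}\oplus Y^n\to Y^{n+1}$ lies in $\sX$.
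\item[(EI)] A chain map from a conflation to an $n$-exact sequence which is
invertible on the end terms is a homotopy equivalence.
\end{itemize}
Conflations from $A$ to $C$, up to the equivalences in (EC$'$), form an abelian
group $\EE(C,A)$, and $\EE$ is a biadditive functor \cite[Section~4.3]{HLN}. We
have $c^*[X]=0$ exactly when $c$ factors through $d_X^n$, and dually.

The point of the next proposition is that (E1) is not assumed. Its proof adapts
arguments from \cite[Propositions~2.3 and~2.5]{W}. For (b) compare
\cite[Lemma~4.22]{HLN}, and for (c) the strong obscure axiom of Klapproth
\cite{Kla}.

\begin{proposition}\label{axioms}
Let $\sY$ be a class of $n$-exact sequences satisfying \textup{(EC$'$)},
\textup{(E2$'$)(i)} and its dual.
\begin{itemize}
\item[(a)] $\sY$ satisfies \textup{(E2$'$)(ii)}, \textup{(EI)} and their duals.
\item[(b)] $\sY$ is closed under all homotopy equivalences of complexes in
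degrees $0,\dots,n+1$.
\item[(c)] Let $hu$ be a $\sY$-deflation. If $n\ge2$, or if $h$ has a kernel,
then $h$ is a $\sY$-deflation.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Axiom (E2$'$)(ii) and its dual hold under these hypotheses by
\cite[Proposition~2.3]{W}. Let $f\colon W\to Y$ be as in (EI). Take a pullback
$p\colon W'\to W$ along $c=(f^{n+1})^{-1}d_Y^n$. Since $(fp)^{n+1}=d_Y^n$, the
map $fp$ is null-homotopic. So the isomorphism $f^0$ factors through
$d^0_{W'}$, and $W'$ is contractible. Hence $c$ factors through $d_W^n$, and
$(f^{n+1})^{-1}$ extends to a chain map $g\colon Y\to W$. Both $gf-1$ and
$fg-1$ vanish in degree $n+1$, so they are null-homotopic.

(b) Let $u\colon Z\to Y$ have homotopy inverse $v$, with $Z\in\sY$. Then $Y$ is
$n$-exact. Take a pullback $p\colon Z'\to Z$ along $v^{n+1}$ and a pushout
$q\colon Z'\to W$ along $u^0$. Thus $W$ and $Y$ have the same end terms. The
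cocone of $q$ is $n$-exact by (a), and its first differential
$(-d^0_{Z'},u^0)^\top$ is killed by $((up)^1,d_Y^0)$. Factoring this morphism
through the second differential shows that $d_Y^0$ factors through $d_W^0$. We
get $w\colon W\to Y$ with $w^0=1$. Now $wq-up$ vanishes in degree $0$, so it is
null-homotopic. Hence $w^{n+1}-u^{n+1}v^{n+1}$ factors through $d_Y^n$, and so
does $w^{n+1}-1$. After changing $w$ by a homotopy in degrees $n$ and $n+1$, we
have $w^0=1$ and $w^{n+1}=1$. Then $Y\in\sY$ by (EI) and (EC$'$).

(c) Write $u\colon T\to A$ and $h\colon A\to C$. Pull back a conflation ending
in $hu$ along $h$ and take the cone. After an automorphism of $T\oplus A$, it
has the form
\[
M\colon\quad\cdots\to M^{n-2}\xrightarrow{\partial}M^{n-1}
\xrightarrow{(a,b)^\top}T\oplus A\xrightarrow{(0,h)}C .
\]
By Lemma~\ref{comparison}, any left $n$-exact sequence ending in $h$ is
homotopy equivalent to $M$, and so lies in $\sY$ by (b). For $n=1$ such a
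sequence exists by assumption. For $n\ge2$, choose $s\colon T\to M^{n-1}$ with
$as=1$ and $bs=0$, and consider
\[
\cdots\to M^{n-2}\oplus T\xrightarrow{(\partial,s)}M^{n-1}
\xrightarrow{b}A\xrightarrow{h}C,
\]
with the earlier terms taken from $M$. Clearly $b$ is a weak kernel of $h$. If
$bx=0$, then $x-sax$ factors through $\partial$. If $\partial y+sz=0$, then
applying $a$ gives $z=0$ and $\partial y=0$. So this sequence is left
$n$-exact.
\end{proof}

\subsection{$n$-cluster tilting subcategories}
A subcategory $\sC$ of an exact category $(\sA,\sE)$ is \emph{$n$-cluster
tilting} if and only if it is closed under finite sums and summands,
$\Ext^i(\sC,\sC)=0$ for $0<i<n$, and each $B\in\sA$ has acyclic complexes
\begin{equation}\label{res}
0\to C_{n-1}\to\cdots\to C_0\to B\to0,\qquad
0\to B\to C^0\to\cdots\to C^{n-1}\to0
\end{equation}
with $C_i,C^i\in\sC$ \cite[Proposition~2.2]{Kv}. By dimension shifting, the
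first of them stays exact under $\sA(Z,-)$ for $Z\in\sC$. The complexes
homotopy equivalent to acyclic complexes with $n+2$ terms, all in $\sC$, form
an $n$-exact structure $\sX$ on $\sC$ \cite[Theorem~4.14]{Ja},
\cite[Theorem~8.1]{Kv}. An $\sE$-deflation between objects of $\sC$ is an
$\sX$-deflation, as one sees by resolving its kernel.

\begin{lemma}\label{generate}
Every bounded acyclic complex $U$ with terms in $\sC$ belongs to the
triangulated subcategory of $K^b(\sC)$ generated by $\sX$.
\end{lemma}

\begin{proof}
Write $U=(U^0\to\cdots\to U^l)$ and induct on $l$. If $l\le n+1$, then $U$ is a
conflation. Otherwise let $B$ be the kernel of $U^{l-1}\to U^l$ and take
$C_\bullet\to B$ as in \eqref{res}. The identity of $B$ lifts to
$f\colon U^{\le l-2}\to C_\bullet$. Extend $f$ by identities to a map from $U$
to the shifted conflation $C_\bullet\to U^{l-1}\to U^l$. The cone of the
extended map is homotopy equivalent to the cone of $f$, which has fewer terms
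than $U$. It remains to see that the cone of $f$ is acyclic. The cone of the
map of acyclic complexes $(U^{\le l-2}\to B)\to(C_\bullet\to B)$ is acyclic.
Replacing its last differential $B\oplus C_0\to B$ by the kernel $C_0$ gives
the cone of $f$.
\end{proof}

\section{Quotients by removable ideals}\label{s3}

\subsection{The quotient theorem}
Let $\sJ$ be an ideal of an $n$-exact category $(\sC,\sX)$. Bars denote images
in $\sC/\sJ$.

\begin{theorem}\label{quotient}
The pair $(\sC/\sJ,\sX_\sJ)$ is an $n$-exact category if and only if $\sJ$ is
removable. When it is, $\EE(C,A)\to\EE_\sJ(C,A)$ is surjective, and the
following are equivalent for $\delta\in\EE(C,A)$:
\begin{itemize}
\item[(i)] $\delta$ lies in the kernel;
\item[(ii)] $\delta=e_*\delta$ for some $e\in\sJ(A,A)$;
\item[(iii)] $\delta=j_*\rho$ for some $j\in\sJ$ and some class $\rho$.
\end{itemize}
They are also equivalent to the duals of \textup{(ii)} and \textup{(iii)}.
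\end{theorem}

\begin{proof}
Necessity is clear. Let $\sJ$ be removable. Then $\sX_\sJ$ consists of
$n$-exact sequences and satisfies (EC$'$) and (E0). For $Y\in\sX_\sJ$ choose
$X\in\sX$ and $\overline X\to Y$ which is the identity on the end terms.
Composing it with the image of a pullback of $X$ along $c$ gives a pullback of
$Y$ along $\overline c$. This proves (E2$'$)(i), and its dual is similar. By
Proposition~\ref{axioms}(a) and duality, only (E1) is left.

Let $f\colon A\to B$ and $g\colon B\to C$ be $\sX_\sJ$-deflations. By
definition there are $\sX$-deflations $p,q$ and morphisms $\alpha,\beta$ in
$\sC$ with $f\overline\alpha=\overline p$ and $g\overline\beta=\overline q$.
Pulling back a conflation ending in $p$ along $\beta$ gives an $\sX$-deflation
$p'$ and a morphism $\gamma$ with $\beta p'=p\gamma$. Then
\[
gf\,\overline{\alpha\gamma}=\overline{qp'}
\]
is an $\sX_\sJ$-deflation. For $n\ge2$, Proposition~\ref{axioms}(c) shows that
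$gf$ is one too. For $n=1$, pull back the conflation ending in $f$ along the
kernel of $g$. By (E2$'$)(ii) the resulting square is cartesian. Hence $gf$ has
a kernel, and Proposition~\ref{axioms}(c) applies again.

The quotient functor preserves direct sums, pullbacks and pushouts of
conflations. So it induces a natural homomorphism $\EE\to\EE_\sJ$, which is
onto by construction. Naturality gives (iii)$\Rightarrow$(i), and
(ii)$\Rightarrow$(iii) is trivial. If $\delta=[X]$ is in the kernel, then
$\overline{d_X^0}$ splits, so $e=1-rd_X^0\in\sJ$ for some $r$. Since
$(d_X^0)_*\delta=0$, we get $e_*\delta=\delta$. Finally, (i) is self-dual.
\end{proof}

\begin{proposition}\label{biexact}
The ideal $\sJ$ is biexact if and only if it is removable and $\sJ\EE=0$. In
particular, an additive subcategory $\sF$ is removable if and only if $[\sF]$
is biexact.
\end{proposition}

\begin{proof}
For $X\in\sX$ consider the exact sequence of complexes
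\[
0\to\sJ(Z,X)\to\sC(Z,X)\to(\sC/\sJ)(Z,X)\to0
\]
and its dual. If $\sJ$ is biexact, they show that $\overline X$ is $n$-exact.
Moreover each $j\in\sJ(X^0,Z)$ factors through $d_X^0$, so $\sJ\EE=0$.

If $\sJ$ is removable, the long exact sequence shows that $\sJ(Z,X)$ has
cohomology only in degree $n+1$, and that this embeds into $H^{n+1}\sC(Z,X)$.
Therefore
\begin{equation}\label{defect}
H^{n+1}\sJ(Z,X)\simeq\{j^*[X]\mid j\in\sJ(Z,X^{n+1})\}\subset\sJ\EE(Z,X^0).
\end{equation}
This and its dual give the converse. Lastly, $[\sF]$ annihilates $\EE$ on both
sides exactly when $\sF$ consists of projective-injectives.
\end{proof}

\begin{proposition}\label{frobenius}
Let $\sC$ be Frobenius with projectives $\sP$, and let $\sJ$ be removable. Then
$\sC/\sJ$ is Frobenius, and its projectives are the retracts of objects of
$\sP$. The induced functor
$\underline{\sC}\to\underline{\sC/\sJ}=\sC/(\sJ+[\sP])$ is $(n+2)$-angulated.
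It is an equivalence if and only if $\sJ$ is biexact.
\end{proposition}

\begin{proof}
The image of some $\sX$-deflation factors through any given
$\sX_\sJ$-deflation. So objects of $\sP$ stay projective, and dually they stay
injective. The images of conflations with middle terms in $\sP$ provide enough
projectives and injectives. They also show that every projective or injective
of $\sC/\sJ$ is a retract of an object of $\sP$. The suspension and the
standard angles of \cite[Section~5.2]{Ja} are built from these conflations, so
the quotient functor preserves them. The stable functor is an equivalence
exactly when $\sJ\subset[\sP]$. Since $j\in[\sP]$ if and only if $j^*$
annihilates $\EE$, Proposition~\ref{biexact} finishes the proof.
\end{proof}

In the Krull--Schmidt case, the failure of biexactness comes entirely from the
objects that are killed.

\begin{lemma}\label{KS}
Let $\sC$ be Krull--Schmidt and $\sJ$ removable. Put
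$\sN=\{C\in\sC\mid1_C\in\sJ\}$.
\begin{itemize}
\item[(a)] Let $A,C$ be indecomposable. Then $\sJ\EE(C,A)=0$ unless both lie in
$\sN$. If exactly one of them lies in $\sN$, then $\EE(C,A)=0$.
\item[(b)] Every conflation is homotopy equivalent to a sum $X'\oplus X''$,
where $X'$ has all its terms in $\sN$, and $\sJ(Z,X'')$ and $\sJ(X'',Z)$ are
exact for all $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $0\ne\delta=e_*\delta$ with $e\in\sJ(A,A)$, then $1-e$ is not
invertible. As $\End(A)$ is local, $e$ is invertible and $A\in\sN$. Dually
$C\in\sN$. If $A$ or $C$ lies in $\sN$, then $\sJ\EE(C,A)=\EE(C,A)$, which
gives the second claim.

(b) By (a), the class of a conflation is $[X']\oplus[X'']$, where the end terms
of $X'$ lie in $\sN$ and those of $X''$ have no nonzero summand in $\sN$. The
claim on $X''$ follows from (a), \eqref{defect} and its dual. After deleting
contractible summands, $X'$ has radical differentials. Then $\overline{X'}$ is
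contractible and has radical differentials, so it is zero.
\end{proof}

\subsection{Cluster tilting subcategories}

\begin{theorem}\label{cluster}
Let $\sC$ be an $n$-cluster tilting subcategory of $(\sA,\sE)$. Removable
\textup{(}resp.\ biexact\textup{)} ideals of $\sA$ restrict to removable
\textup{(}resp.\ biexact\textup{)} ideals of $\sC$. For a removable ideal $\sJ$
of $\sC$, the only possible removable extension to $\sA$ is
\[
\hJ(A,B)=\{f\mid gfh\in\sJ\text{ for all }h\colon C\to A,\ g\colon B\to C'
\text{ with }C,C'\in\sC\}.
\]
\begin{itemize}
\item[(a)] If $\sJ$ is biexact, then $\hJ$ is biexact and is generated by
$\sJ$.
\item[(b)] If $\sC$ is Krull--Schmidt, then $\hJ$ is removable.
\end{itemize}
\end{theorem}

Together with Proposition~\ref{biexact}, this gives Theorem~\ref{B}.

\begin{proof}
\emph{Step $1$: restriction and uniqueness.} Let $\sJ'$ be a removable ideal of
$\sA$, let $Z\in\sC$, and let $X\in\sX$ be acyclic, spliced from conflations
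$K^i\to X^i\to K^{i+1}$. The functor $(\sA/\sJ')(Z,-)$ is left exact on each of
these. For $i<n$ it is also right exact on them, because $\sA(Z,-)$ is. With
the dual argument, $\sJ'|_\sC$ is removable. Biexactness restricts because
exact functors preserve acyclicity.

Let $p\colon C\to A$ be a deflation and $\iota\colon B\to C'$ an inflation,
with $C,C'\in\sC$. We claim that
\begin{equation}\label{test}
f\in\hJ(A,B)\iff\iota fp\in\sJ .
\end{equation}
Indeed, let $h\colon Z\to A$ with $Z\in\sC$. Covering the pullback of $p$ and
$h$ by an object of $\sC$ gives a deflation $p'\colon Z'\to Z$ in $\sC$ such
that $hp'$ factors through $p$. As $p'$ is epic in $\sC/\sJ$, the relation
$\iota fp\in\sJ$ implies $\iota fh\in\sJ$. The dual argument completes the
proof of \eqref{test}. Any removable extension of $\sJ$ also satisfies
\eqref{test}, so it equals $\hJ$. By \eqref{test}, deflations are epic and
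inflations are monic in $\sA/\hJ$.

\emph{Step $2$: acyclic complexes.} Assume now the hypothesis of (a) or (b).
Conflations decompose as in Lemma~\ref{KS}(b), with $X'=0$ in case (a). For
$N\in\sN$, the complexes $\sC(N,X'')=\sJ(N,X'')$ and $\sC(X'',N)$ are exact. So
in $K^b(\sC)$ there are no morphisms of any degree, in either direction,
between complexes of the two types. By Lemma~\ref{generate}, each bounded
acyclic complex $U$ in $\sC$ decomposes as
\[
U\simeq U'\oplus U'',
\]
where $U'$ has terms in $\sN$ and all $\sJ(Z,U'')$ and $\sJ(U'',Z)$ are exact.
In case (a), $U'=0$. In particular, $\sJ(Z,U)\to\sC(Z,U)$ is injective on
cohomology for $Z\in\sC$.

Fix $B\in\sA$ and apply this to the splice of the two complexes \eqref{res}.
There $\sC(Z,U)$ is exact at all $C_i$ and at $C^0$, so $\sJ(Z,U)$ is too. By
\eqref{test}, its cycles at $C^0$ form $\hJ(Z,B)$. We obtain an exact sequence
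of functors on $\sC$,
\begin{equation}\label{Jres}
0\to\sJ(-,C_{n-1})\to\cdots\to\sJ(-,C_0)\to\hJ(-,B)\to0 .
\end{equation}
Now let $V\simeq V'\oplus V''$ be any bounded acyclic complex in $\sC$. Then
$\hJ(V'',B)$ is exact by \eqref{Jres}, and $\hJ(V',B)=\sA(V',B)$. So
$\hJ(V,B)\to\sA(V,B)$ is injective on cohomology. It follows that every cycle
of $(\sA/\hJ)(V,B)$ lifts to a cycle of $\sA(V,B)$.

\emph{Step $3$: conclusion.} Let $A\xrightarrow{i}A'\xrightarrow{q}A''$ be a
conflation, and let $f\colon A'\to B$ satisfy $fi\in\hJ$. Choose a deflation
$p\colon V_0\to A'$ with $V_0\in\sC$. Resolving the kernel of $qp$ and
coresolving $A''$ gives a bounded acyclic complex
$V=(\cdots\to V_1\to V_0\to V^0\to\cdots)$ in $\sC$. The composite
$V_1\to V_0\to A'$ factors through $i$, so $fp$ is a cycle modulo $\hJ$. By
Step~2 it is congruent to a true cycle, that is, to $gqp$ for some $g$. Hence
$f\equiv gq$. Thus $q$ is a cokernel of $i$ in $\sA/\hJ$. With the dual
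statement, $\hJ$ is removable.

In case (a), let $f\in\hJ(A,B)$. Choose an inflation $A'\to V^0$ with
$V^0\in\sC$. Resolving $A$ and coresolving the cokernel of $A\to V^0$ gives a
complex $V$ for which $\hJ(V,B)$ is exact. So $f$ extends to some
$f'\in\hJ(V^0,B)$, and in particular $f$ factors through $i$. Therefore $\hJ$
annihilates $\Ext^1$, and it is biexact by Proposition~\ref{biexact}. By
\eqref{Jres}, $f'$ lies in the ideal generated by $\sJ$, and hence so does $f$.
\end{proof}

\begin{example}\label{large}
We show that (b) needs its hypothesis. Let $\Lambda$ be a
representation-infinite finite dimensional $\kk$-algebra with an $n$-cluster
tilting module $M$, such as the preprojective algebra of type $A_5$ with $n=2$
\cite{GLS}. Then $\sC=\Add M$ is $n$-cluster tilting in $\sA=\Mod\Lambda$
\cite{EN}. Let $\sJ$ be the ideal of maps of finite rank. For a vector space
$V$, the natural isomorphisms
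\begin{align*}
\Hom_\Lambda(M\otimes V,X)&\simeq\Hom_\kk(V,\Hom_\Lambda(M,X)),\\
\Hom_\Lambda(X,M\otimes V)&\simeq\Hom_\kk(\Hom_\kk(M,\kk)\otimes_\Lambda X,V)
\end{align*}
match the maps of finite rank. Since additive functors on vector spaces are
exact, $\sJ$ is removable.

By \eqref{test}, $\hJ$ also consists of the maps of finite rank. By \cite{Au}
there is an indecomposable module $B$ of infinite dimension. Let $B_0$ be a
simple submodule. If $\hJ$ were removable, $B\to B/B_0$ would be invertible
modulo $\hJ$. Then some $e\in\End(B)$ of finite rank would be the identity on
$B_0$. By Fitting's lemma, $B$ would have a nonzero finite dimensional summand,
which is absurd.
\end{example}

\begin{example}\label{naive}
For $n\ge2$ we construct a projective-injective subcategory which is not
removable, although inflations stay monic and deflations stay epic modulo it.
Write $[i,j]$ for the uniserial module with socle $i$ and top $j$. Let
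$\Lambda$ be the linear Nakayama algebra whose indecomposable projectives are
the first $n+2$ of
\[
P_1=[1,1],\ P_2=[1,2],\ P_3=[1,3],\ P_4=[2,4],\ P_5=[3,5],\
P_j=[j-1,j]\ (j\ge6).
\]
Put $K_1=P_1$, $K_2=[2,2]$, $K_3=[3,4]$, and $K_i=[i+1,i+1]$ for
$4\le i\le n+1$. There are exact sequences $0\to K_i\to X^i\to K_{i+1}\to0$,
with $X^1=P_2$ and $X^i=P_{i+2}$ for $2\le i\le n$. Every non-isomorphism from
$K_i$ $(i\le n)$ to a listed module factors through $X^i$. So the only nonzero
$\Ext^1$ groups among the listed modules are $\Ext^1(K_{i+1},K_i)=\kk$. Hence
their additive closure $\sA$ is extension-closed, and
$\sC=\add(\Lambda\oplus K_{n+1})$ is $n$-cluster tilting in $\sA$. Up to
homotopy, the conflations of $\sC$ are sums of copies of
\[
X\colon\quad P_1\to P_2\to P_4\to\cdots\to K_{n+1}.
\]
The object $P_3$ is projective-injective. The first and last maps of $X$ do not
factor through $\add P_3$. No other indecomposable of $\sC$ has a nonzero map
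to $P_1$ or from $K_{n+1}$. So these two maps stay monic and epic,
respectively. However, $P_2\to P_4$ factors through $P_3$, while
$\overline{1_{P_2}}\neq0$ does not factor through $P_1$. Thus $\overline X$ is
not $n$-exact.
\end{example}

\subsection{A necessary and sufficient condition over Gorenstein rings}
Let $\Lambda$ be an Iwanaga--Gorenstein ring graded by an abelian group $G$,
possibly trivial. We use the following standard facts \cite{Bu}. The category
$\CM^G\Lambda$ of Cohen--Macaulay (that is, Gorenstein projective) modules is
Frobenius with projectives $\sP=\proj^G\Lambda$. There is an integer $g$ such
that all $g$-th syzygies are Cohen--Macaulay. A module $N\in\md^G\Lambda$ has
finite projective dimension if and only if $\Hom(-,N)$ is exact on
$\CM^G\Lambda$.

For an ideal $\fa$ of $\sP$ and $M\in\md^G\Lambda$, let $t_\fa M$ be the sum of
the images of all composites $Q\xrightarrow{j}P\to M$ with $j\in\fa$. This
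subfunctor of the identity preserves injections and surjections. A map from a
projective to $M$ lands in $t_\fa M$ exactly when it is such a composite. The
derived functor is $\bL t_\fa(M)=t_\fa(P_\bullet)$, for a projective resolution
$P_\bullet$ of $M$.

\begin{theorem}\label{gorenstein}
Let $\sC$ be an $n$-cluster tilting subcategory of $\CM^G\Lambda$. Every
biexact ideal of $\sC$ is generated by its restriction to $\sP$. For an ideal
$\fa$ of $\sP$, the following are equivalent:
\begin{itemize}
\item[(i)] $\fa$ generates a biexact ideal of $\sC$;
\item[(ii)] on $\CM^G\Lambda$, the functor $t_\fa$ is exact and its values have
finite projective dimension;
\item[(iii)] $\bL_it_\fa=0$ for $i\gg0$, and $\bL t_\fa(M)$ is perfect for all
$M\in\md^G\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{cluster}(a) we may take $\sC=\CM^G\Lambda$. Write $t=t_\fa$.

Let $\sJ$ be biexact with $\sJ|_\sP=\fa$. Morphisms of $\sJ$ lift along
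deflations and extend along inflations within $\sJ$. So $\sJ$ is generated by
$\fa$. The left exact subfunctors $\sJ(-,X)$ and $\Hom(-,tX)$ of $\Hom(-,X)$
agree on $\sP$, and hence on $\sC$. Biexactness of $\Hom(Z,tX)$ is precisely
(ii). This proves the first claim and (i)$\Rightarrow$(ii).

Conversely, (ii) says that the ideal $\Hom(Z,tX)$ is biexact. It restricts to
$\fa$, so it is generated by $\fa$.

If (ii) holds, then $\bL t(M)$ is represented by
$t\Omega^gM\to tP_{g-1}\to\cdots\to tP_0$, which gives (iii). Assume (iii), and
let $P_\bullet$ be a complete resolution of $X\in\sC$. Each of its truncations
is a projective resolution, so $t(P_\bullet)$ is exact. Since $t$ preserves
images, $tX$ is the image of $tP_0\to tP_{-1}$. Thus $\bL t(X)\simeq tX$
naturally, and (ii) follows.
\end{proof}

\begin{corollary}\label{bimodule}
Theorem~\ref{C} holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{cluster} we may take $\sC=\CM\Lambda$. Ideals of $\sP$ are
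ideals $\fa$ of $\Lambda$, with $t_\fa M=\fa M$ and
$\bL t_\fa=\fa\otimes^{\bL}_\Lambda-$. For a finite dimensional bimodule $W$,
the functor $W\otimes^\bL_\Lambda-$ has the two properties in (iii) if and only
if $\pd_{\Lambda^e}W<\infty$. Indeed, a finite bimodule resolution gives both
properties. Conversely, they imply that
$\Lambda_0\otimes_\Lambda^\bL W\otimes_\Lambda^\bL\Lambda_0$ is bounded, where
$\Lambda_0=\Lambda/\operatorname{rad}\Lambda$. As the field is perfect,
$\Lambda_0\otimes\Lambda_0^{\rm op}$ is the top of $\Lambda^e$, so
$\pd_{\Lambda^e}W<\infty$. Taking $W=\fa$ proves the first assertion.

Let $\underline{\CM}\,\Lambda$ be nonzero and indecomposable. Then any two
nonprojective indecomposables are linked by a chain of nonzero $\Ext^1$ groups.
By Lemma~\ref{KS}(a), a removable ideal $\sJ$ kills none of them or all of
them. In the first case $\sJ$ is biexact. In the second it is not, and all
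conflations split in $\sC/\sJ$. So the removable ideals that are not biexact
are those for which $(\sC/\sJ)(-,-)$ is exact in both variables.

Let $\sJ$ be such an ideal and $\fa=\sJ(\Lambda,\Lambda)$. Projective
presentations of $X$, and then of $Z$, give
$(\sC/\sJ)(Z,X)=\Hom(Z,X/\fa X)$. So $\fa$ determines $\sJ$, and
$X\mapsto X/\fa X$ has the properties in (ii). Conversely, suppose that this
functor has them. Then every map $Z\to X/\fa X$ factors through a projective,
and so lifts to $X$. Hence $\Hom(Z,X/\fa X)$ is the quotient of $\Hom(Z,X)$ by
an ideal of the required kind. The proof of (ii)$\Leftrightarrow$(iii) applies
to the functor $\Lambda/\fa\otimes_\Lambda-$, with right exactness in place of
the preservation of images. We conclude by taking $W=\Lambda/\fa$.
\end{proof}

\section{Geigle--Lenzing projective spaces}\label{s4}

\subsection{Definitions and notation}
Our reference is \cite{HIMO}. Fix $d\ge1$, weights $p_1,\dots,p_m\ge2$, and
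linear forms $\ell_1,\dots,\ell_m$ in $T_0,\dots,T_d$ in general position. Put
\[
R=\kk[T_0,\dots,T_d,X_1,\dots,X_m]/(X_i^{p_i}-\ell_i\mid1\le i\le m).
\]
This ring is graded by
$\LL=\langle\vec x_1,\dots,\vec x_m,\vec c\mid p_i\vec x_i=\vec c\rangle$, with
$\deg X_i=\vec x_i$ and $\deg T_j=\vec c$. It is Gorenstein of dimension $d+1$.
We identify $\ACM\XX$ with $\CM^\LL R$, and $\OO(\vec x)$ with $R(\vec x)$. If
$m\le d+1$, then $R$ is regular, all conflations split, and Theorem~\ref{D} is
trivial. So assume $r=m-d-1\ge1$.

Let $S=\kk[X_1,\dots,X_m]$, graded by $\Z^m$ and hence by $\LL$. Then
$R=S/(\theta)$ for a regular sequence $\theta=(\theta_1,\dots,\theta_r)$ of
degree $\vec c$. Any $d+1$ of the $X_i^{p_i}$ generate $(T_0,\dots,T_d)R$. So
any $d+1$ of the $X_i$ form an $R$-regular sequence. Put
\[
\overline R=R/(T_0,\dots,T_d)=S/(X_1^{p_1},\dots,X_m^{p_m}),\qquad
s=(p_1-1,\dots,p_m-1).
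\]
The group $\LL$ is ordered by the monoid generated by the $\vec x_i$. Each
element is uniquely $\vec u+l\vec c$ with $u\in[0,s]$ and $l\in\Z$, and it is
$\ge0$ if and only if $l\ge0$. In particular $\vec c\not\le\vec s$.

\subsection{Two criteria for perfectness}
The degree argument in the first lemma is in the spirit of the description of
$\underline{\CM}^\LL R$ by an interval of degrees in \cite[Section~4]{HIMO}.

\begin{lemma}\label{monomial}
Let $I\subset S$ be generated by monomials $X^u$ with $u\in[0,s]$. The
following are equivalent:
\begin{itemize}
\item[(i)] $\pd_RR/IR<\infty$;
\item[(ii)] $\Tor_j^S(S/I,R)=0$ for all $j>0$;
\item[(iii)] $\pd_SS/I\le d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the minimal free resolution of $S/I$, tensored with $R$. By the
Taylor resolution, its generators have degrees $\vec u$ with $u\in[0,s]$.

The modules $H_j(U)$ with $j>0$ have finite length. Indeed, a prime of $R$
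other than $(X_1,\dots,X_m)$ contains at most $d$ of the $X_i$. After inverting
the others, $I$ is extended from the polynomial ring on these variables, over
which $R$ is flat.

By the acyclicity lemma \cite{PS}, a complex of free modules of length at most
$\operatorname{depth}R$ has no higher homology if that homology has finite
length. This gives (iii)$\Rightarrow$(ii). If (ii) holds, then $U$ is a minimal
free resolution of $R/IR$. This gives (i), and also (iii) by the
Auslander--Buchsbaum formula.

Assume (i), and form the triangle $K\to U\to R/IR\to K[1]$. Then $K$ is
perfect. Suppose $K\ne0$, and let $R(-\vec y)$ occur in its minimal free
complex. The homology of $K$ is the higher Koszul homology of $\theta$ on
$S/I$. It lives in degrees $\ge\vec c$, so $\vec y\ge\vec c$.

Since this homology has finite length and sits in positive homological degrees,
$K^*=\mathbf R\!\Hom_R(K,R)$ has $H^i(K^*)=0$ for $i\le d+1$. For $i\ge d+2$,
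the map $H^i(U^*)\to H^i(K^*)$ is onto, because $R$ has injective dimension
$d+1$. So the cohomology of $K^*$ lives in degrees $\ge-\vec s$. The minimal
complex of $K^*$ contains $R(\vec y)$, whence $\vec y\le\vec s$. This
contradicts $\vec c\not\le\vec s$. Therefore $K=0$, which is (ii).
\end{proof}

The second lemma rests on the growth of Betti numbers over complete
intersections; compare \cite{Av}.

\begin{lemma}\label{box}
Let $N$ be a bounded complex of finitely generated $\Z^m$-graded $S$-modules
concentrated in the degrees $[0,s]$, regarded as a complex over $\overline R$.
Then $N$ is perfect over $R$ if and only if $\Tor^S_*(N,\kk)_u=0$ for all
$u\in[0,s]$ with $|\supp u|\ge d+2$.
\end{lemma}

\begin{proof}
The modules concentrated in $[0,s]$ are the representations of the finite poset
$[0,s]$. This category has finite global dimension, and its indecomposable
projectives are
\[
Q_u=X^u\overline R\simeq\bigl(S/(X_1^{p_1-u_1},\dots,X_m^{p_m-u_m})\bigr)(-u).
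\]
Replace $N$ by a minimal bounded complex of these, and let $b_{j,u}$ be the
multiplicity of $Q_u$ in $N_j$. Within the degrees $[0,s]$, the only nonzero
part of $\Tor^S_*(Q_u,\kk)$ is $\Tor_0^S(Q_u,\kk)_u=\kk$. Hence
$b_{j,u}=\dim\Tor_j^S(N,\kk)_u$.

If $|\supp u|\le d+1$, choose $\tau\supset\supp u$ with $|\tau|=d+1$. Up to
shift, $Q_u$ is the quotient of $R$ by the regular sequence
$(X_i^{p_i-u_i})_{i\in\tau}$. So it is perfect, and the condition is
sufficient.

Conversely, let $N$ be perfect over $R$. For a regular element $x$ of a graded
ring $R'$ which annihilates the terms of $N$, there are exact sequences
\[
\Tor_i^{R'}(N,\kk)\to\Tor_i^{R'/x}(N,\kk)\to\Tor_{i-2}^{R'/x}(N,\kk).
\]
Applying them successively to $T_0,\dots,T_d$ yields
\begin{equation}\label{growth}
\sum_{i\le q}\dim\Tor_i^{\overline R}(N,\kk)=O(q^{d+1}).
\end{equation}
The minimal $\overline R$-resolution of $Q_v$ is a tensor product of $m$
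complexes. The $i$-th factor has one generator, of degree $0$, if $v_i=0$.
Otherwise it has successive generators of degrees $v_i,p_i,v_i+p_i,2p_i,\dots$.
Fix $u$, and put $w=u+\sum_{i\in\supp u}h_ip_ie_i$ with $h_i\ge0$. Then
$\Tor^{\overline R}_l(Q_v,\kk)_w$ is $\kk$ if $v=u$ and $l=2\sum h_i$, and is
zero otherwise. By minimality of $N$,
\[
\dim\Tor^{\overline R}_{j+2\sum h_i}(N,\kk)_w=b_{j,u}.
\]
So if $b_{j,u}\ne0$, the sum in \eqref{growth} grows at least like
$q^{|\supp u|}$. This forces $|\supp u|\le d+1$.
\end{proof}

\subsection{Removable families of line bundles}

\begin{theorem}\label{GL}
For a periodic set $F$ and an $n$-cluster tilting subcategory $\sC$ of
$\ACM\XX$, the subcategory $\sF$ is removable in $\sC$ if and only if every box
$B$ of dimension at least $d+2$ satisfies:
\begin{itemize}
\item[(B1)] $\widetilde H_j(\Sigma_B^+)=0$ for all $j\ge d$;
\item[(B2)] $\widetilde H_j(\Sigma_B)=0$ for all $j$.
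\end{itemize}
\end{theorem}

\begin{proof}
For an $\LL$-graded $S$-module $M$ put $tM=\sum_{z\in F}SM_{\vec z}$. This
functor commutes with the shift by $\vec c$. On $R$-modules it is $t_{[\sF]}$.
By Proposition~\ref{biexact}, we must decide when
Theorem~\ref{gorenstein}(iii) holds. Write $\bL^Rt$ and $\bL^St$ for the
derived functors over the two rings.

As $F$ is a union of fibres of $\Z^m\to\LL$, we have $t(S(-a))=I_a(-a)$ and
$t(R(-\vec a))=I_aR(-\vec a)$, where
\[
I_a=(X^{z-a}\mid z\in F,\ z\ge a).
\]
By periodicity, $I_a$ is generated in the degrees $[0,s]$. The component of
$I_a(-a)$ in degree $b\in\Z^m$ is $\kk$ if $[a,b]$ meets $F$, and is zero
otherwise.

\emph{Step $1$: condition \textup{(B1)}.} For a box $B=[a,b]$, the Koszul
complex on the variables gives
\[
\Tor_j^S(I_a(-a),\kk)_b\simeq\widetilde H_{j-1}(\Sigma_B^+);
\]
here $\Sigma_B^+$ is the upper Koszul simplicial complex of \cite{MS}. If
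$[a,b]$ is not a box, the left side vanishes by the Taylor resolution. If
$\dim B\le d+1$, then $\Sigma_B^+$ has at most $d+1$ vertices, so it has no
homology in degrees $\ge d$. Thus (B1) says that $\pd_SS/I_a\le d+1$ for all
$a$. By Lemma~\ref{monomial}, this means that every $t(R(-\vec a))$ is perfect.
Hence (B1) is necessary, and we assume it from now on.

\emph{Step $2$: change of rings.} The complex $\bL^St(R(-\vec a))$ is the
Koszul complex of $\theta$ on $I_a(-a)$. By Lemma~\ref{monomial}(ii), it
resolves $t(R(-\vec a))$. So projective resolutions over $R$ also compute
$\bL^St$. For $M\in\md^\LL R$ we get
\begin{equation}\label{change}
\bL^Rt(M)\simeq\bL^St(M)\quad\text{in }D^-(\md^\LL S).
\end{equation}
In particular, $\bL_i^Rt=0$ for $i>m$.

It remains to decide whether all $\bL^Rt(M)$ are perfect. We claim that it is
enough to test $M=\kk(-\vec a)$ for $a\in\Z^m$. Suppose these pass the test,
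and let $K(T)$ be the Koszul complex of $T_0,\dots,T_d$. Since
$M\otimes_RK(T)$ has homology of finite length, the complex
\[
\bL^Rt(M\otimes_RK(T))=\bL^Rt(M)\otimes_RK(T)
\]
is perfect. Its derived tensor product with $\kk$ has
$\bL^Rt(M)\otimes^\bL_R\kk$ as a direct summand. So the latter is bounded, and
$\bL^Rt(M)$ is perfect.

\emph{Step $3$: condition \textup{(B2)}.} Applying $t$ to the Koszul resolution
of $\kk(-a)$ represents $\bL^St(\kk(-\vec a))$ by a $\Z^m$-graded complex
$N_a$. In degree $b$, it has a basis indexed by the $\sigma$ for which
$[a+e_\sigma,b]$ meets $F$. If $b_i\ge a_i+p_i$, then by periodicity this
condition does not depend on whether $i\in\sigma$, so $(N_a)_b$ is exact. Thus
the homology of $N_a$ lies in $[a,a+s]$.

Let $\Gamma=[\vec a,\vec a+\vec s]\subset\LL$. For an $\LL$-graded module $M$,
consider the natural maps
\[
M\hookleftarrow M_{\ge\vec a}\twoheadrightarrow M_\Gamma .
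\]
The functor $M\mapsto M_\Gamma$ is exact, and it takes values in
$\overline R$-modules because $\vec c\not\le\vec s$. For a complex over $S$ or
$R$ with homology in $\Gamma$, both maps are quasi-isomorphisms. Applying this
functor to \eqref{change} therefore gives
\[
\bL^Rt(\kk(-\vec a))\simeq(N_a)_\Gamma\quad\text{in }D^-(\md^\LL R).
\]
The right side is the part of $N_a$ in the degrees $[a,a+s]$. By
Lemma~\ref{box}, it is perfect if and only if $\Tor_*^S(N_a,\kk)_b=0$ for all
boxes $B=[a,b]$ of dimension at least $d+2$.

Compute these groups with a second Koszul complex. In degree $b$, the total
complex has a basis indexed by the pairs $(\sigma,\tau)$ for which
$[a+e_\sigma,b-e_\tau]$ meets $F$. It is the augmented chain complex of
$\Sigma_B$. So $\Tor_j^S(N_a,\kk)_b\simeq\widetilde H_{j-1}(\Sigma_B)$, and we
arrive at (B2).
\end{proof}

The criterion becomes very short for the following families. Given a simplicial
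complex $\Delta$ on $\{1,\dots,m\}$, put
\[
\sF_\Delta=\add\bigl\{\OO(\vec u+l\vec c)\bigm|u\in[0,s],\ l\in\Z,\
\{i\mid u_i=p_i-1\}\notin\Delta\bigr\}.
\]

\begin{corollary}\label{simplicial}
The subcategory $\sF_\Delta$ is removable if and only if $\Delta$ contains all
sets with at most $r-1$ elements and $\widetilde H_{r-2}(\Delta)=0$.
\end{corollary}

\begin{proof}
Here $F$ is the union, over $\rho\notin\Delta$, of the sets
$F_\rho=\{z\mid z_i\equiv1\bmod p_i\text{ for }i\in\rho\}$.

Suppose that $\rho\notin\Delta$ and $|\rho|\le r-1$. Let $B$ have sides $\{1\}$
for $i\in\rho$ and $\{0,1\}$ otherwise. Then $\dim B\ge d+2$ and $B\subset F$.
So $\Sigma_B$ is a join of $0$-spheres, and (B2) fails.

Now suppose that all nonfaces have at least $r$ elements, and let
$\dim B\ge d+2$. Each nonface $\rho$ contains some $i$ with $a_i<b_i$. The
complex $\Sigma_B(F_\rho)$ is a join of $m$ factors, and the $i$-th factor has
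no faces or is a nonempty simplex. So $\Sigma_B(F_\rho)$ is acyclic. These
complexes cover $\Sigma_B$, and
$\Sigma_B(F_\rho)\cap\Sigma_B(F_{\rho'})=\Sigma_B(F_{\rho\cup\rho'})$. By
Mayer--Vietoris, (B2) holds.

The ideal $I_0$ is the Stanley--Reisner ideal of $\Delta$. Every $I_a$ arises
from it by a substitution $X_i\mapsto X_i^{q_i}$ with $q_i\ge0$, and such a
substitution keeps a $\Z^m$-graded free resolution exact. So (B1) amounts to
$\pd_SS/I_0\le d+1$. Hochster's formula \cite{MS} reads
\[
\dim\Tor_j^S(S/I_0,\kk)=\sum_{W\subset\{1,\dots,m\}}
\dim\widetilde H_{|W|-j-1}(\Delta|_W).
\]
For $W\ne\emptyset$, the complex $\Delta|_W$ has no homology below degree
$r-2$. So for $j\ge d+2$, the only term that can be nonzero is
$\widetilde H_{r-2}(\Delta)$, which occurs for $|W|=m$ and $j=d+2$.
\end{proof}

\begin{example}\label{families}
(a) For $m=d+2$, the subcategory $\sF_\Delta$ is removable as soon as $\Delta$
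has a vertex. Take $\Delta=\{\emptyset,\{m\}\}$. For $d=2$ this gives the
fading line bundles of \cite{W}. For $d=1$ it gives, up to a twist, the
families of \cite{KLM,CDR}.

(b) On a weighted projective line with four weights, $\sF_\Delta$ is removable
exactly when $\Delta$ is connected and contains all four vertices. The maximal
families of this form correspond to the $16$ spanning trees of the complete
graph. For general $r$ they correspond to the acyclic $(r-1)$-dimensional
complexes with complete $(r-2)$-skeleton, studied over $\mathbb Q$ by Kalai
\cite{Kal}.

(c) On a Geigle--Lenzing projective plane with six weights, let $\Delta$ be the
six-vertex triangulation of $\mathbb{RP}^2$. It contains all edges, and $r=3$.
So $\sF_\Delta$ is removable if and only if $\operatorname{char}\kk\neq2$.
\end{example}

\begin{example}\label{radical}
Let $\fa$ be generated by the maps
$X_1\colon\OO(l\vec c-\vec x_1)\to\OO(l\vec c)$ for $l\in\Z$. For
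$M\in\CM^\LL R$, the module $M'=\bigoplus_lM_{l\vec c}$ is free over
$\kk[T]=\kk[T_0,\dots,T_d]$, and $t_\fa M=X_1RM'$. The monomials $X^u$ with
$u\in[0,s]$ form a basis of $R$ over $\kk[T]$. They act injectively on $M$ and
have distinct degrees modulo $\vec c$. Hence
$t_\fa M\simeq(R\otimes_{\kk[T]}M')(-\vec x_1)$, which is projective and exact
in $M$. By Theorem~\ref{gorenstein}, $\fa$ generates a nonzero biexact ideal in
every $n$-cluster tilting subcategory of $\ACM\XX$. This ideal lies in the
radical, so it is not of the form $[\sF]$.
\end{example}

\end{document}
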